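# Non-ambiguous trees: a direct count by hooks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the formula of Aval, Boussicault, Delcroix-Oger, Hivert and Laborde-Zubieta for non-ambiguous trees, counted by size, hook number and the two boundary statistics. We attach a pair of labels to each hook. Once these pairs are fixed, a tree is a list of independent choices, and the formula comes down to summing an arithmetic progression.

## Introduction

Non-ambiguous trees (NATs) are due to Aval, Boussicault, Bouvel and Silimbani [1]. They are the rectangular tree-like tableaux, and they carry two statistics corresponding to the boundary parameters $\alpha$ and $\beta$ of the PASEP. The main enumerative result of [3], its Theorem 1.26, gives the joint distribution of these statistics and the hook number. For $\alpha=\beta=1$, the same numbers had been found by Clark and Ehrenborg [6] in terms of permutations.

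The proof in [3] embeds the tree in a grid and invokes the zigzag bijection of Steingrímsson and Williams [10]. It turns the resulting permutation into a two-coloured cycle, and follows the zigzag paths to show that hooks are as numerous as blue blocks. A further decomposition brings in $\alpha$ and $\beta$. The extended abstract [2] sketches another route, through ordered trees and two-coloured words. Related chains of bijections are given in [7]. In [4], $\Gamma$-free matrices are encoded by increasing forests on pairs of blocks, with a different statistic.

In the present note we count the trees directly. The notion of hook comes from [2, 3], and [3] already distinguishes the vertices of the root's hook that have a child outside it. The new step is to treat the top vertex of every other hook *and its parent* as a single piece. The conditions defining a NAT then split into one independent condition per piece. The hook number is visible from the start, and neither a traversal of the tree nor a differential equation is needed. These two-vertex pieces form, with the root and up to reversing the orders, a double increasing tree in the sense of Kuba and Panholzer [8], but we use no result about such trees.

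Section 1 contains the encoding (Lemma 1.5) and the complete proof of the formula (Theorem 1.6). Section 2 is independent of it, and shows how the $q$-hook formula of [3] follows from classical arguments on forests.

## 1. Non-ambiguous trees

### 1.1. Definitions

All binary trees are non-empty. Left children are *red*, right children are *blue*, and the root has both colours.

**Definition 1.1.** A *NAT of geometric size $i\times j$* is a binary tree whose red vertices are labelled bijectively by $1,\dots,i$ and whose blue vertices are labelled bijectively by $1,\dots,j$, so that the labels of each colour decrease along every downward path. The root therefore carries the red label $i$ and the blue label $j$.

The *left arm* of a vertex consists of its left child, the left child of that child, and so on for as long as possible. It may be empty. The *right arm* is defined symmetrically. We write $\mathcal L_0(T)$ and $\mathcal R_0(T)$ for the numbers of vertices in the left and right arms of the root of $T$.

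**Definition 1.2.** The *hook* with *corner* $v$ consists of $v$ and its two arms. We partition a tree $T$ by removing the hook of its root and repeating this in each remaining subtree. The parts are the *hooks of $T$*, and their number is $\operatorname{hook}(T)$.

We write $(t)_m=t(t+1)\cdots(t+m-1)$. The polynomial $S_{2,q}(n,p)$ counts the partitions of $\{1,\dots,n\}$ into $p$ blocks, with a weight $q$ for each element other than $n$ in the block of $n$.

### 1.2. Encoding by joints

Let $c$ be the corner of a hook of a NAT $T$. Suppose that $c$ is not the root, and let $d$ be its parent. The children of a corner lie in its own hook, so $d$ is not a corner: it lies on an arm of another hook. As $c$ does not continue that arm, $c$ and $d$ have opposite colours.

They thus carry one red label $a$ and one blue label $b$. We call $(a,b)$ the *joint* of the hook of $c$, and we say that it *sits* on the arm containing $d$. The joint of the root's hook is $(i,j)$. By the arms of a joint we mean those of its hook.

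No label belongs to two joints, since $d$ is not a corner and has only one child outside its own hook. A label belonging to no joint is not at a corner, so it too sits on an arm.

**Example 1.3.** In the following NAT, the letters give the colours, and dotted edges join different hooks.

```
            (r5,b5)
           /       \
         r4         b4
        /  .          \
      r1    b3         b1
           /  \
         r2    b2
              .
            r3
```

The joints are $(5,5)$, $(4,3)$ and $(3,2)$. The joint $(4,3)$ sits on the left arm of $(5,5)$, and $(3,2)$ sits on the right arm of $(4,3)$.

We now describe these data without reference to a tree.

**Definition 1.4.** A *matching* is a set $J\subseteq\{1,\dots,i\}\times\{1,\dots,j\}$ which contains $(i,j)$ and uses no red label and no blue label twice. Its elements are called *joints*, and the unused labels are *free*. The *pieces* are the free labels and the joints other than $(i,j)$.

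A *placement* assigns to each piece an arm, that is, a joint $(a,b)\in J$ and a side, subject to these rules:

1. a free red label $r$ goes on the left, and $r<a$;
2. a free blue label $s$ goes on the right, and $s<b$;
3. a joint $(r,s)$ goes on either side, and $r<a$, $s<b$.

**Lemma 1.5.** *Recording the joints, and the arm on which each piece sits, is a bijection from NATs $T$ of geometric size $i\times j$ to matchings $J$ equipped with a placement. We have $\operatorname{hook}(T)=|J|$, and $\mathcal L_0(T)$ and $\mathcal R_0(T)$ count the pieces on the left and right arms of $(i,j)$.*

*Proof.* If a piece of a NAT sits on an arm of $(a,b)$, then $a$ and $b$ are carried by proper ancestors of its vertices. Since left arms are red and right arms are blue, the rules hold. The vertices of an arm correspond one-to-one to the pieces sitting on it, and each hook has one joint. This gives the statistics.

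Conversely, fix a matching and a placement. Start from a root, which is the corner for $(i,j)$, and treat the joints $(a,b)$ by decreasing $a$, as follows.

- Below the corner for $(a,b)$, grow a left arm from the red labels of the pieces placed on its left, in decreasing order.
- For each joint $(r,s)$ among these pieces, give the red vertex $r$ a right child labelled $s$. This child is the corner for $(r,s)$.
- Do the same on the right, exchanging sides and colours.

By rule 3, the corner for each joint is created before that joint is treated. We obtain a binary tree $T$ in which every label occurs once. No arm is extended after it has been grown, so the hooks of $T$ are those just built, and $T$ has the prescribed joints and placement. Any NAT with these data equals $T$, because its labels must decrease along each arm.

To see that $T$ is a NAT, it suffices to compare each non-root vertex $v$ with its nearest proper ancestor $w$ of the same colour. Let the piece containing $v$ sit on an arm of $(a,b)$. Going up from $v$, we meet only vertices of this arm until we reach those carrying $a$ and $b$. If $w$ is on the arm, then $v$ has the colour of the arm and also lies on it, so $v$ has the smaller label by construction. Otherwise $w$ carries $a$ (if $v$ is red) or $b$ (if $v$ is blue), and the required inequality is part of the rules. ∎

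### 1.3. The enumeration formula

**Theorem 1.6** ([3, Theorem 1.26]). *For positive integers $i,j,p$, the sum of $\alpha^{\mathcal L_0(T)}\beta^{\mathcal R_0(T)}$ over the NATs $T$ of geometric size $i\times j$ with $p$ hooks is*

$$
(p-1)!\,(\alpha+\beta)_{p-1}\,S_{2,\alpha}(i,p)\,S_{2,\beta}(j,p). \tag{1}
$$

*Moreover, summing over all NATs, with $i\times j$ the geometric size of $T$,*

$$
\sum_T \alpha^{\mathcal L_0(T)}\beta^{\mathcal R_0(T)}z^{\operatorname{hook}(T)}\frac{x^{i-1}\,y^{j-1}}{(i-1)!\,(j-1)!}
=\frac{z\,e^{\alpha x+\beta y}}{\bigl(1-z(e^x-1)(e^y-1)\bigr)^{\alpha+\beta}}. \tag{2}
$$

*Proof.* Put $m=p-1$. A matching with $p$ joints is given by two $m$-element sets $A\subseteq\{1,\dots,i-1\}$ and $B\subseteq\{1,\dots,j-1\}$, and a bijection between them. By Lemma 1.5, we must then place each piece independently, with weight $\alpha$ on the left arm of $(i,j)$, weight $\beta$ on its right arm, and weight $1$ elsewhere.

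*The free labels.* Each free red label chooses a larger element of $A\cup\{i\}$. Together, these choices amount to a partition of $\{1,\dots,i\}$ whose set of block maxima is $A\cup\{i\}$. Their total weight depends only on $A$, and its sum over $A$ is $S_{2,\alpha}(i,p)$. Likewise, the free blue labels give $S_{2,\beta}(j,p)$ after summing over $B$.

*The joints.* Fix $A=\{a_1>\dots>a_m\}$ and $B$. A bijection between them is an ordering $b_1,\dots,b_m$ of $B$. The joint $(a_k,b_k)$ may go on either arm of $(i,j)$, or on either arm of one of

$$
c_k=\#\{\ell<k : b_\ell>b_k\}
$$

other joints. It thus contributes $\alpha+\beta+2c_k$. The inversion table $(c_1,\dots,c_m)$ takes every value with $0\le c_k<k$ exactly once: $b_m$ is the $(c_m+1)$-th largest element of $B$, then $b_{m-1}$ is the $(c_{m-1}+1)$-th largest of the rest, and so on. Summing over the bijections therefore gives

$$
\prod_{k=1}^{m}\ \sum_{c=0}^{k-1}(\alpha+\beta+2c)
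=\prod_{k=1}^{m}k\,(\alpha+\beta+k-1)
=m!\,(\alpha+\beta)_m .
$$

This depends on neither $A$ nor $B$, which proves (1).

*The series.* Deleting $i$ from a partition counted by $S_{2,\alpha}(i,m+1)$ leaves a possibly empty set, with weight $\alpha$ per element, and $m$ unordered non-empty blocks. Hence

$$
\sum_{i\ge1}S_{2,\alpha}(i,m+1)\frac{x^{i-1}}{(i-1)!}=e^{\alpha x}\,\frac{(e^x-1)^m}{m!}.
$$

By (1), the left side of (2) equals

$$
z\,e^{\alpha x+\beta y}\sum_{m\ge0}\frac{(\alpha+\beta)_m}{m!}\bigl(z(e^x-1)(e^y-1)\bigr)^m,
$$

and the binomial series gives (2). ∎

**Example 1.7.** For $i=j=p=3$ there are no free labels. The two matchings $\{(3,3),(2,2),(1,1)\}$ and $\{(3,3),(2,1),(1,2)\}$ have weights $(\alpha+\beta)(\alpha+\beta+2)$ and $(\alpha+\beta)^2$. Their sum is $2\,(\alpha+\beta)_2$.

**Remark 1.8.** Setting $z=1$ in (2) and summing (1) over $p$ give Propositions 1.14 and 1.15 of [3]. The encoding also gives a refinement, because rule 3 ignores the side. Among the NATs of a given size with $p$ hooks, the proportion in which exactly $\ell$ non-root corners are blue is $\binom{p-1}{\ell}/2^{p-1}$.

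## 2. The $q$-hook formula

The other theorem of [3] concerns the NATs with a fixed underlying binary tree $M$. In this section the root and its labels are left out.

Let $\sigma_L(T)$ be the word of red labels read in the order left subtree, right subtree, vertex. Let $\sigma_R(T)$ be the word of blue labels read in the mirror order. Let $\mathcal V_L$ and $\mathcal V_R$ be the sets of left and right children of $M$. For such a vertex $v$, let $h_v$ count the vertices of its colour in its subtree, including $v$.

We write $\operatorname{Inv}(\sigma)$ for the number of inversions of $\sigma$, and $\operatorname{iMaj}(\sigma)$ for the sum of the descent positions of $\sigma^{-1}$. As usual, $[n]_q=1+\dots+q^{n-1}$ and $[n]_q!=[1]_q\cdots[n]_q$.

**Theorem 2.1** ([3, Theorem 1.32]). *For $S\in\{\operatorname{Inv},\operatorname{iMaj}\}$,*

$$
\sum_{T\text{ of shape }M}q_L^{S(\sigma_L(T))}q_R^{S(\sigma_R(T))}
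=\frac{[\,|\mathcal V_L|\,]_{q_L}!}{\prod_{v\in\mathcal V_L}[h_v]_{q_L}}\cdot
\frac{[\,|\mathcal V_R|\,]_{q_R}!}{\prod_{v\in\mathcal V_R}[h_v]_{q_R}}.
$$

We separate the two colours, as is done for $q_L=q_R=1$ in [1]. Each factor is then a case of the forest formulas of Björner and Wachs [5] and Stanley [9]. We include proofs for completeness, with no claim of novelty. The one for $\operatorname{iMaj}$ is Stanley's $P$-partition argument.

*Proof.* On a fixed shape, the red and blue labellings are independent. The sum therefore factorises, and by symmetry we treat only the red factor.

Number the red vertices $1,\dots,n$ in reading order. They form a forest under the ancestor relation, in which the subtree of $v$ is the interval $I_v=\{v-h_v+1,\dots,v\}$. The possible words $\sigma_L$ form the set $D$ of permutations with $\sigma(v)=\max\sigma(I_v)$ for all $v$. We must show that

$$
\sum_{\sigma\in D}q^{S(\sigma)}=\frac{[n]_q!}{\prod_v[h_v]_q}. \tag{3}
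$$

*Inversions.* Start from all permutations, whose generating polynomial is $[n]_q!$, and impose the conditions for $v=n,n-1,\dots,1$ in turn. If $u>v$, then $u\notin I_v$, and $I_u$ either contains $I_v$ or is disjoint from it. So rearranging the entries in $I_v$ preserves the earlier conditions.

Each permutation satisfying those conditions thus arises exactly once from one that also satisfies the condition at $v$, by sliding $\sigma(v)$ to the left by $t$ places, with $0\le t<h_v$. This adds $t$ inversions. Imposing the condition at $v$ therefore divides the polynomial by $[h_v]_q$, which gives (3).

*Inverse major index.* Given $f:\{1,\dots,n\}\to\mathbb Z_{\ge0}$, list the vertices as $\pi_1,\dots,\pi_n$ by decreasing $f$, breaking ties in increasing order, and put $\sigma=\pi^{-1}$. For $u<v$ we have $\sigma(u)<\sigma(v)$ exactly when $f(u)\ge f(v)$. Hence $\sigma\in D$ exactly when $f$ weakly increases down the forest. We sum $q^{|f|}$ over these maps in two ways, where $|f|=\sum_v f(v)$.

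First, set $e_v=f(v)-f(\text{parent of }v)$, with $e_v=f(v)$ at a root of the forest. These are arbitrary non-negative integers, and $|f|=\sum_v h_ve_v$.

Second, fix $\sigma\in D$ and set $d_k=f(\pi_k)-f(\pi_{k+1})$, with $d_n=f(\pi_n)$. These are arbitrary non-negative integers, except that $d_k\ge1$ at each descent of $\pi$, and $|f|=\sum_k kd_k$. Thus

$$
\prod_v\frac1{1-q^{h_v}}=\sum_{\sigma\in D}q^{\operatorname{iMaj}(\sigma)}\prod_{k=1}^n\frac1{1-q^k},
$$

which is (3). ∎

## Perspectives

The authors of [3] ask whether the parameter $q$ of the PASEP can be brought into (1), and what hooks reveal about general tree-like tableaux. Lemma 1.5 suggests more specific versions of these questions. Can the exponent of $q$ be read from a matching and its placement? Which conditions must be added to the three rules for a non-rectangular shape? We leave both open.
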